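# Dense splitting–merging of quasinormal modes of charged covariant effective black holes with a cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we analyze the highly damped scalar quasinormal modes of two charged covariant effective black holes in de Sitter space. Splitting and merging of complex and purely imaginary modes has been seen numerically in these spacetimes at a few large charges. We prove that it occurs on a dense set of charges, for both solutions, every multipole $l$, every $0<\Lambda M^2<1/9$ and every quantum parameter $0<\zeta<\sqrt{3/\Lambda}$. In any interval of charges, the number of these exceptional points with damping rate below $S$ grows at least like $S^{13/7}$ for Solution 1 and $S^{9/5}$ for Solution 2. The proof rests on a quantization condition with a controlled remainder and an explicit fractional-power phase shift. This condition also separates the two models at arbitrarily small $\zeta>0$. For generic charge, the real parts of the frequencies tend to zero under a sharp $|\omega|^{-1/7}$ envelope in Solution 1, whereas they do not tend to zero in Solution 2.

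## 1 Introduction

Effective Hamiltonian constraints that preserve general covariance provide quantum-corrected black holes with a well-defined metric [1]. Their charged versions with a cosmological constant were obtained in Ref. [2]. Quasinormal modes (QNMs) are a natural probe of these geometries. For $\Lambda=0$, numerical work shows that the quantum parameter $\zeta$ drives the real parts of the first overtones toward zero [3,4].

For $\Lambda>0$ the spectrum also contains purely imaginary modes. Dong and Yang [5] computed the quasinormal frequencies (QNFs) of two solutions of Ref. [2], mainly for $\Lambda M^2=0.01$ and $l=0,1$. They found that a complex overtone can reach the imaginary axis, split into purely imaginary modes, and leave the axis again after a merger. In one example this happens between $Q/M\approx0.9168$ and $0.9173$. They associated such events with the overtone outbursts of the near-extremal regime. A numerical survey cannot decide how many events there are, or whether they require a large charge, a large $\zeta$ or a low multipole.

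Related phenomena are known for classical black holes. Overtones of the Schwarzschild–de Sitter black hole can reach the imaginary axis [6]. Exceptional points, at which two modes coalesce, have been located numerically for Kerr–de Sitter and Kerr–Newman black holes [7,8] and studied semi-analytically in the Nariai limit [9]. For the Reissner–Nordström (RN) black hole, Ref. [10] reports exceptional points at complex charge that appear to accumulate toward extremality. To our knowledge, density in a physical parameter range has not been established.

Our approach builds on the monodromy method of Motl and Neitzke [11], which has been extended to de Sitter (dS) black holes [12,13] and to general power-law singularities [14]. The role of commensurate surface gravities was discussed in Ref. [15]. The idea of perturbing the Bessel problem at the singularity to obtain fractional-power corrections appears in Ref. [16] and, more recently, in Refs. [17,18].

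In the present work we determine the complex geometry of the two effective solutions and derive their quantization condition with its first correction and an error bound. Combining it with an equidistribution argument, we prove that splitting–merging occurs in every interval of charges (Theorem 3). The correction is essential, because for Solution 1 the leading-order condition has no complex modes at all.

Section 2 introduces the spacetimes and their complex periods. Section 3 gives an exact form of the QNM condition. Section 4 contains the results on the spectrum, and Sect. 5 the conclusions. The geometric lemmas and the asymptotic formula are proved in Appendices A and B.

## 2 The effective spacetimes

We set $M=1$. The two solutions [2,5] have the line element

$$
ds^2=-f\,dt^2+\frac{dr^2}{fg}+r^2d\Omega^2 . \tag{1}
$$

With $u=1/r$, define

$$
P(u)=Q^2u^4-2u^3+u^2-\frac{\Lambda}{3},\qquad G(u)=1+\zeta^2P(u). \tag{2}
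$$

Solution 1 has $f=r^2PG$ and $g=1$. Solution 2 has $f=r^2P$ and $g=G$. The tortoise coordinate, $dx=dr/(f\sqrt g)$, satisfies

$$
dx=-\frac{du}{h(u)},\qquad h=P\,G^{(p-3)/4},\qquad
p=\begin{cases}7&\text{(Solution 1)},\\ 5&\text{(Solution 2)}.\end{cases} \tag{3}
$$

Throughout, $l$, $\Lambda$ and $\zeta$ are fixed and $Q$ varies, with

$$
0<\Lambda<\tfrac19,\qquad 0<\zeta<\sqrt{3/\Lambda},\qquad 0<Q<Q_e . \tag{4}
$$

Here $Q_e>1$ is the charge at which the inner and event horizons meet. The bound on $\zeta$ says that $G(0)>0$, so no further horizon lies beyond the cosmological one. This range contains all the charged quantum-corrected backgrounds of Ref. [5].

The polynomial $P$ has four real zeros and the critical points $0,c_1,c_2$, ordered as

$$
u_n<0<u_c<c_1<u_+<c_2<u_- .
$$

The surface gravities of the event and cosmological horizons are $\kappa_+=-P'(u_+)/2$ and $\kappa_c=P'(u_c)/2$. Since $P(c_2)$ increases strictly with $Q$, the function $G$ has a double zero at just one charge, which we call $Q_d$.

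The spectrum will be expressed through the lengths

$$
L_+=\frac{\pi}{\kappa_+},\quad L_c=\frac{\pi}{\kappa_c},\quad
\gamma=\int_{-\infty}^{\infty}\frac{dy}{h(c_1+iy)},\quad
\alpha=L_c-\gamma,\quad \beta=L_+-\gamma, \tag{5}
$$

where $\sqrt G$ is the principal root. They are real-analytic in $Q$. We also put

$$
\mu=\frac1p,\qquad \lambda=4\sin^2\frac{\pi}{p},\qquad K=L_+L_c-\lambda\alpha\beta . \tag{6}
$$

Note that $\lambda\approx0.753<1$ for Solution 1, while $\lambda=(5-\sqrt5)/2>1$ for Solution 2. Appendix A proves the following two facts.

**Lemma 1.** *Let $Q\ne Q_d$. Then $\alpha,\beta,\gamma>0$. For a suitable origin of $x$, the function $u(x)$ extends holomorphically to $\operatorname{Re}x<0$ with period $iL_+$, and to $\operatorname{Re}x>0$ with period $iL_c$. Each extension is analytic up to the imaginary axis, except at $\pm i\gamma/2$ modulo its period, where $r\to0$. The two extensions continue each other across the segment $|\operatorname{Im}x|<\gamma/2$.*

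**Lemma 2.** *As functions of $Q$, the lengths $L_+,L_c,\gamma$ are linearly independent over $\mathbb R$, and $K$ is not identically zero.*

## 3 Scalar perturbations of the black hole

For a massless scalar field $\Phi=e^{-i\omega t}Y_{lm}\Psi/r$, put $s=i\omega$. The Klein–Gordon equation becomes

$$
\Psi''=(s^2+V)\Psi,\qquad V=\frac{l(l+1)f}{r^2}+\frac{r''}{r}, \tag{7}
$$

with primes denoting $x$ derivatives. The damping rate is $\operatorname{Re}s$, and purely imaginary modes correspond to real $s$.

Let $J_+(x,s)\sim e^{sx}$ as $x\to-\infty$ and $J_c(x,s)\sim e^{-sx}$ as $x\to+\infty$ be the Frobenius solutions at the horizons. The QNM boundary conditions select $J_+(x,-s)$ and $J_c(x,-s)$. These have at most simple poles, at positive integer values of $s/\kappa_+$ and $s/\kappa_c$ respectively. The QNFs are the zeros of the entire function

$$
D(s)=\frac{W[J_+(\cdot,-s),J_c(\cdot,-s)]}{\Gamma(1-s/\kappa_+)\,\Gamma(1-s/\kappa_c)}, \tag{8}
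$$

where $W[\psi,\chi]=\psi\chi'-\psi'\chi$. This is the usual definition by smoothness across both future horizons [19]. The function $D$ is analytic in $Q$ and real for real $s$.

Define the scattering coefficients by

$$
J_c(s)=a(s)J_+(-s)+b_+(s)J_+(s),\qquad
J_+(s)=a(s)J_c(-s)+b_c(s)J_c(s). \tag{9}
$$

Taking Wronskians gives $a=W[J_c,J_+]/2s$, $b_c(s)=-b_+(-s)$ and $a(s)a(-s)=1-b_+(s)b_c(s)$.

The coefficient $a$ has no zero with $\operatorname{Re}s>0$. At such a zero, $\phi=\Psi/r$ would decay at both ends and satisfy

$$
\int\left(r^2|\phi'|^2+l(l+1)f|\phi|^2+s^2r^2|\phi|^2\right)dx=0,
$$

which is impossible. For imaginary $s\neq0$ one has $|a|^2=1+|b_+|^2$. Hence all nonzero QNFs are damped.

Now set $N_+=b_+\sin sL_+$ and $N_c=b_c\sin sL_c$. The reflection formula for $\Gamma$ gives

$$
\Delta(s):=\sin(sL_+)\sin(sL_c)-N_+N_c
=\frac{\pi^2a(s)D(s)}{2s\,\Gamma(s/\kappa_+)\Gamma(s/\kappa_c)} . \tag{10}
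$$

Thus $\Delta$ is holomorphic for $\operatorname{Re}s>0$, and its zeros there are exactly the nonzero QNFs, with multiplicity.

## 4 Analytical results

The following expansion is proved in Appendix B.

**Proposition 1.** *Let $Q\ne Q_d$. As $|s|\to\infty$ with $\operatorname{Re}s\ge0$,*

$$
\Delta(s)=\sin(sL_+)\sin(sL_c)-\lambda\,[\cos(s\beta-\delta)+E_+]\,[\cos(s\alpha+\delta)+E_c], \tag{11}
$$

*where $\delta=d\,s^{-\mu}$, $E_{+,c}=O\big(|s|^{-2\mu}e^{L_{+,c}|\operatorname{Im}s|}\big)$, and*

$$
d=\frac{\sigma_*\,\mu(1-3\mu)(pA)^{\mu}}{8Q^2\sin(\pi\mu/2)}>0,\qquad
A=\zeta^{(p-3)/2}Q^{(p+1)/2}, \tag{12}
$$

$$
\sigma_*=\frac{\pi^{3/2}\,\Gamma\!\left(\frac{1-\mu}{2}\right)}
{\Gamma\!\left(1-\frac\mu2\right)\Gamma\!\left(\frac{1+\mu}{2}\right)\Gamma\!\left(\frac{3-3\mu}{2}\right)} . \tag{13}
$$

*The two brackets in Eq. (11) are nonvanishing multiples of $N_+$ and $N_c$. The estimates are locally uniform in $Q$ outside a discrete set.*

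For large $|\operatorname{Im}s|$, the ratio of the second term in Eq. (11) to the first is $O\big((e^{-\gamma|\operatorname{Im}s|}+|s|^{-2\mu})^2\big)$. Therefore $\operatorname{Re}\omega$ is bounded on the whole spectrum.

We use Eq. (11) in two limits. First, let $s_k\to+\infty$ be real, with $s_k(\alpha,\beta,\gamma)\to(\varphi_1,\varphi_2,\varphi_3)$ modulo $2\pi$. Then $-2\Delta(s_k+\tau)$ converges, locally uniformly in $\tau\in\mathbb C$, to

$$
T(\tau)=\cos(L\tau+\theta_0)+\lambda\cos\big((\alpha+\beta)\tau+\theta_1\big)-(1-\lambda)\cos\big((\alpha-\beta)\tau+\theta_2\big). \tag{14}
$$

Here $L=L_++L_c$, $\theta_{1,2}=\varphi_1\pm\varphi_2$ and $\theta_0=\theta_1+2\varphi_3$.

As a check, the RN-dS black hole corresponds formally to $p=3$, with $\beta=\pi/|\kappa_-|$ and $\kappa_-$ the inner surface gravity. The coefficients in Eq. (14) are then $1,3,2$, and one recovers the condition of Natário and Schiappa [13].

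Second, consider a large real $s_0$ at which all four trigonometric factors of Eq. (11) are small. For integers $m,n,k$, write

$$
s_0L_+=m\pi+X,\qquad s_0L_c=n\pi+Y,\qquad s_0\gamma=(k+\tfrac12)\pi+Z . \tag{15}
$$

Put $\mathbf X=(X,Y,Z)$, $\mathbf L=(L_+,L_c,\gamma)$ and $\delta=d\,s_0^{-\mu}$. If $\mathbf X$, $\delta$ and $\tau$ are all $O(\rho)$ with $\rho\to0$, then Eq. (11) gives

$$
(-1)^{m+n}\Delta(s_0+\tau)=F_\delta(\mathbf X+\tau\mathbf L)+O(\rho^3), \tag{16}
$$

where $F_\delta(\mathbf X)=XY-\lambda(X-Z-\delta)(Y-Z+\delta)$. Completing squares,

$$
F_\delta(\mathbf X)=F_0(\mathbf X-\delta\,\mathbf e)+\frac{\lambda\delta^2}{1-\lambda},\qquad
\mathbf e=\frac{\lambda}{1-\lambda}(-1,1,0), \tag{17}
$$

$$
F_0(\mathbf X)=\Big(\frac{X+Y}{2}\Big)^2-\lambda\Big(\frac{X+Y}{2}-Z\Big)^2-(1-\lambda)\Big(\frac{X-Y}{2}\Big)^2 . \tag{18}
$$

The form $F_0$ has signature $(+,-,-)$ for Solution 1 and $(+,+,-)$ for Solution 2. In both cases $F_0(\mathbf L)=K$.

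### 4.1 Complex modes

#### 4.1.1 Solution 1

Here $\lambda<1$, so $K>0$.

**Theorem 1.** *For Solution 1 and every $Q\ne Q_d$, the QNFs satisfy*

$$
\limsup_{|\omega|\to\infty}\,|\omega|^{1/7}\,|\operatorname{Re}\omega|\le C_*(Q):=d\,\sqrt{\frac{\lambda}{(1-\lambda)K}} . \tag{19}
$$

*Equality holds on a dense $G_\delta$ set of charges. Moreover, beyond some damping rate, no complex mode has the same damping rate as a purely imaginary mode.*

*Proof.* We first locate the zeros of $T$. Write $T=\cos(L\tau+\theta_0)+B(\tau)$. Since $0<\lambda<1$,

$$
|B(\tau)|\le\cosh\big((\alpha+\beta)\operatorname{Im}\tau\big),\qquad \alpha+\beta<L .
$$

Divide the plane into strips by the vertical lines through the real extrema of $\cos(L\tau+\theta_0)$. On these lines the modulus of that cosine is $\cosh(L\operatorname{Im}\tau)$. For $0\le b<1$, Rouché's theorem shows that $\cos(L\tau+\theta_0)+bB$ has exactly one zero in each strip. This zero is real by symmetry.

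Letting $b\to1$, Hurwitz's theorem shows that all zeros of $T$ are real and at most double, and that a double zero lies on a dividing line. If $\tau=0$ is a double zero, then $|B(0)|=1$. This forces $\cos\theta_0=\cos\theta_2=-\cos\theta_1=\pm1$, which means that all four trigonometric factors vanish.

Now take zeros $s_k\pm iy_k$ of $\Delta$ with $y_k>0$ and $s_k\to\infty$. We pass to subsequences freely. By the previous step, $y_k\to0$ and $\tau=0$ is a double zero of the limit $T$. A third zero with real part $s_k$ would make it triple, which proves the last assertion.

It also follows that Eq. (15) applies at $s_k$ with $\mathbf X_k\to0$. Let $\delta_k=d\,s_k^{-1/7}$ and $\rho_k=\max(|\mathbf X_k|,y_k,\delta_k)$. Then $(\mathbf X_k,y_k,\delta_k)/\rho_k$ tends to some $(\mathbf X,y,\delta)\ne0$. By Eq. (16), $\pm\rho_k^{-2}\Delta(s_k+\rho_k\tau)$ converges to the quadratic $F_\delta(\mathbf X+\tau\mathbf L)$. Its zeros are $\pm iy$, so it equals $K(\tau^2+y^2)$.

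Comparing coefficients, $\mathbf X-\delta\mathbf e$ is $F_0$-orthogonal to $\mathbf L$, and

$$
Ky^2=F_0(\mathbf X-\delta\mathbf e)+\frac{\lambda\delta^2}{1-\lambda}.
$$

The form $F_0$ is negative definite on the orthogonal complement of $\mathbf L$. If $\delta=0$, then $y=0$ and $\mathbf X=0$, a contradiction. Hence $\delta>0$ and $Ky^2\le\lambda\delta^2/(1-\lambda)$, which is Eq. (19). The equality statement is proved at the end of Sect. 4.2. ∎

A vanishing asymptotic real part has been identified as an imprint of singularity resolution [20]. In the present de Sitter setting it arises from a singular point of the metric function, whose Stokes multiplier $\sqrt\lambda$ is smaller than one.

#### 4.1.2 Solution 2

**Theorem 2.** *For Solution 2 and all but countably many $Q$, there is a sequence of QNFs with $\operatorname{Im}\omega\to-\infty$ and $\operatorname{Re}\omega\to y_*>0$, where*

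$$
\cosh(Ly_*)=\lambda\cosh\big((\alpha+\beta)y_*\big)+(\lambda-1)\cosh\big((\alpha-\beta)y_*\big). \tag{20}
$$

*Proof.* By Lemma 2 and analyticity, each nontrivial integer relation among $\alpha,\beta,\gamma$ holds only on a discrete set of charges. For all other charges, Kronecker's theorem gives $s_k\to\infty$ with limiting phases $(0,0,\pi/2)$. The equation $T(iy_*)=0$ is then Eq. (20). It has a positive root, since $T(0)=2(\lambda-1)>0$ and $T(iy)\to-\infty$. Hurwitz's theorem completes the proof. ∎

### 4.2 Purely imaginary modes and splitting–merging

We call $(Q_*,\omega_*)$ a *splitting–merging point* if $\omega_*$ is a purely imaginary double QNF at $Q=Q_*$ with the following property. For $Q$ slightly to one side of $Q_*$, the two nearby QNFs are distinct and purely imaginary. On the other side, they form a pair $\omega,-\bar\omega$ with $\operatorname{Re}\omega\ne0$. Such points bound the transition regions observed in Ref. [5].

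**Theorem 3.** *Take either solution, any $l\ge0$, and any $\Lambda,\zeta$ in the range (4). For every open interval $I\subset(0,Q_e)$ there are constants $C>0$ and $n_0$ with the following property. For each integer $n\ge n_0$, at least $Cn^{1-1/p}$ distinct charges $Q_*\in I$ carry a splitting–merging point with*

$$
\omega_*=-in\kappa_c(Q_*)+O(n^{-1/p}). \tag{21}
$$

*In particular, these charges are dense in $(0,Q_e)$. The number of splitting–merging points over $I$ with $|\omega_*|\le S$ is at least a constant times $S^{2-1/p}$ for large $S$.*

*Proof.* Let $\eta=L_+/L_c$. By Lemma 2, $\eta$ is not constant, and $w=\gamma/L_c$ is not an affine function of $\eta$. We can therefore choose $Q_1\in I$, outside the discrete set of Proposition 1, at which

$$
K\ne0,\qquad \frac{d\eta}{dQ}\ne0,\qquad \frac{d^2w}{d\eta^2}\ne0 .
$$

We work in a small closed interval $I'$ around $Q_1$.

*Step 1: the local problem.* For integers $m,n$ with $m/n\in\eta(I')$, let $Q_0\in I'$ solve $\eta=m/n$. At this charge, $s_0=n\kappa_c=m\kappa_+$ gives $X=Y=0$. Put $\epsilon=n^{-\mu}$, and suppose that

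$$
s_0\gamma=\pi n\,w(m/n)=(k+\tfrac12)\pi+\epsilon z \tag{22}
$$

for an integer $k$ and a bounded $z$. Set $s=s_0+\epsilon\tau$ and $Q=Q_0+\epsilon v/s_0$. Equation (16) gives

$$
(-1)^{m+n}\epsilon^{-2}\Delta
=F_{\hat d}\big(\tau\mathbf L+v\,\partial_Q\mathbf L+z(0,0,1)\big)+O(\epsilon), \tag{23}
$$

uniformly for bounded complex $\tau$ and bounded real $v,z$. Here $\hat d=d\,\kappa_c^{-\mu}>0$, and all coefficients are evaluated at $Q_0$.

The three vectors in Eq. (23) form a basis, because $d\eta/dQ\ne0$. Completing the square in $\tau$, the leading term becomes

$$
K\big(\tau-\tau_0(v,z)\big)^2+R(v,z),\qquad
R=R_0(v-v_0,z-z_0)+\frac{\lambda\hat d^{\,2}}{1-\lambda}. \tag{24}
$$

Here $\tau_0$ is real and affine, and $R_0$ is a nondegenerate quadratic form. Its signature follows from Eq. (18):

| Case | $R_0$ | Constant term | Curve $R=0$ |
|---|---|---|---|
| Solution 1 | negative definite | positive | ellipse |
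| Solution 2, $K<0$ | positive definite | negative | ellipse |
| Solution 2, $K>0$ | indefinite | negative | hyperbola |

In each case some line $z=\text{const}$ crosses the curve transversally. After shrinking $I'$, there are thus numbers $v_1<v_2$ and a compact interval $\mathcal J$ of positive length such that

$$
R(v_1,z)\,R(v_2,z)<0\qquad\text{for all } z\in\mathcal J,\ Q_0\in I'. \tag{25}
$$

*Step 2: the exact spectrum.* Assume Eq. (22) with $z\in\mathcal J$. Choose a fixed disc in the $\tau$ plane, centred at $0$, whose interior contains both zeros of (24) for all $v\in[v_1,v_2]$, $z\in\mathcal J$ and $Q_0\in I'$. For large $n$, Rouché's theorem shows that $\Delta$ has exactly two zeros $\tau_1,\tau_2$ in this disc.

Their symmetric functions are given by contour integrals of $\partial_\tau\Delta/\Delta$. Hence $(\tau_1-\tau_2)^2$ is real and analytic in $v$, and

$$
(\tau_1-\tau_2)^2=-\frac{4R(v,z)}{K}+O(\epsilon). \tag{26}
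$$

By Eq. (25), this function changes sign, so it has a zero of odd order. On one side of that zero $\tau_1,\tau_2$ are real and distinct, and on the other they are nonreal conjugates. This is a splitting–merging point satisfying Eq. (21), with $Q_*-Q_0=O(n^{-1-\mu})$.

For fixed $n$, the charges $Q_0$ belonging to different $m$ are separated by at least a constant times $1/n$. Different $m$ therefore give different $Q_*$.

*Step 3: counting.* The integer $m$ takes $N\asymp n$ consecutive values. We must count those for which $n\,w(m/n)$ lies, modulo $1$, in a prescribed arc of length $\epsilon|\mathcal J|/\pi$. We use two classical estimates [21].

Van der Corput's estimate states that if $|\varphi''|\asymp\varkappa$ on an interval of length $N$, then $\sum_m e^{2\pi i\varphi(m)}=O(N\varkappa^{1/2}+\varkappa^{-1/2})$. For $\varphi(m)=jn\,w(m/n)$ we have $\varkappa=j/n$. The corresponding sum is therefore $\Sigma_j=O(\sqrt{jn})$.

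The Erdős–Turán inequality states that the number of points in any arc differs from $N$ times its length by $O\big(N/j_0+\sum_{j\le j_0}|\Sigma_j|/j\big)$, for every $j_0\ge1$. Taking $j_0=\lfloor n^{1/3}\rfloor$, the number of suitable $m$ is

$$
\frac{|\mathcal J|}{\pi}\,N\,n^{-\mu}+O(n^{2/3}). \tag{27}
$$

Since $1-\mu\ge4/5$, the first term dominates. Summing over $n$ gives the last assertion. ∎

These points are exceptional points in the strict sense. The odd-order zero in Eq. (26) exchanges the two frequencies when $Q$ encircles $Q_*$, and there is only one mode function at $Q_*$. Indeed, two independent modes would require every solution to be regular at both horizons. Then $\sin sL_+$, $\sin sL_c$, $N_+$ and $N_c$ would all vanish. By Eq. (11) this needs both $Z=-\delta+O(\delta^2)$ and $Z=\delta+O(\delta^2)$, which is impossible for large $s$.

*Equality in Theorem 1.* For Solution 1, repeat the construction with $v=v_0$, with $\mathcal J$ a small interval around $z_0$, and with $I'$ small. Then $R$ is as close as we wish to $\lambda\hat d^{\,2}/(1-\lambda)$, and the two modes have $|\operatorname{Re}\omega|=\epsilon\sqrt{R/K}\,(1+o(1))$.

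Consequently, for each integer $j\geq1$, the set of charges admitting a QNF with

$$
|\omega|>j,\qquad |\omega|^{1/7}|\operatorname{Re}\omega|>(1-1/j)\,C_*(Q)
$$

is dense. It is also open. By Baire's theorem, the intersection of these sets with $Q_d$ removed is a dense $G_\delta$ set, and equality holds there in Eq. (19). ∎

## 5 Conclusion

In this work, we determined the highly damped scalar spectrum of two charged covariant effective black holes with $\Lambda>0$. The following results hold for every multipole.

1. Complex and purely imaginary modes obey the single condition (11). To this order it depends on three lengths, the exponent $p$ of the singularity and one explicit phase shift.

2. Splitting–merging does not require near-extremality or a large quantum parameter. It occurs in every interval of charges, near every sufficiently high multiple of $-i\kappa_c$.

3. The two solutions differ qualitatively at every $\zeta$ in the range (4). For generic charge, $\operatorname{Re}\omega\to0$ with the sharp envelope (19) in Solution 1, while $\operatorname{Re}\omega$ is bounded but does not tend to zero in Solution 2.

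4. In Solution 1, at a given charge $Q\neq Q_d$, damping-rate crossings between complex and purely imaginary modes can involve only finitely many modes.

Equation (11) also suggests why the events of Ref. [5] appear together with outbursts. The phase $sL_+$ changes with the charge at the rate $s\,\partial_QL_+$. This rate is large either at high damping or near extremality, and low overtones have access only to the second regime. This is an interpretation, not part of the theorems.

Our estimates are asymptotic, and they are not uniform as $\zeta\to0$, $Q\to0$ or $Q\to Q_e$. They give no numerical value for $n_0$ and do not locate the individual low-overtone events. A version uniform up to extremality would be a natural next step.

## Appendix A: The complex tortoise coordinate

### Proof of Lemma 1

Write $u=u_1+iu_2$. Since $P$ is quartic, $\operatorname{Im}P=u_2\,[P'(u_1)-P'''(u_1)u_2^2/6]$. In the upper half-plane, $P$ is therefore real exactly where

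$$
(u_1-\bar c)\,u_2^2=u_1(u_1-c_1)(u_1-c_2),\qquad \bar c=\tfrac13(c_1+c_2). \tag{A.1}
$$

This set consists of three curves $\Gamma_0,\Gamma_1,\Gamma_2$. They start at $0,c_1,c_2$ and have asymptotic directions $3\pi/4,\pi/2,\pi/4$. Because $0<\bar c<c_2$, both $|u_1|$ and $u_2$ increase strictly outward along $\Gamma_0$ and $\Gamma_2$.

The polynomial $P$ has no nonreal critical point. It decreases to $-\infty$ along $\Gamma_0$ and $\Gamma_2$, and increases along $\Gamma_1$. Hence the set $G\le0$ consists of terminal parts of $\Gamma_0$ and $\Gamma_2$, together with a real interval around $c_2$ if $G(c_2)<0$.

Cut the upper half-plane along this set, and let $\mathcal U$ be the component bordering $(u_c,u_+)$. It is simply connected, and $H=\operatorname{Re}x$ is harmonic there with no critical points. At infinity between $\Gamma_0$ and $\Gamma_2$,

$$
x-x(\infty)\sim\frac{i}{pA}(-iu)^{-p}. \tag{A.2}
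$$

Choose the origin of $x$ so that $H\to0$ in this middle end. For $p=5,7$, exactly three curves $H=0$ leave it, in the directions $\pi/2$ and $\pi/2\pm\pi/p$.

We next find the zeros of $H$ on the boundary. On $(u_c,u_+)$ it decreases from $+\infty$ to $-\infty$. Along the bank of the right cut that faces the middle end, $h>0$ for Solution 1 and $h=i|h|$ for Solution 2. Thus $dH=-du_1/|h|$ or $dH=-du_2/|h|$, respectively. In both cases $H$ decreases outward to $0$, so $H>0$ on that bank. There are now two cases.

* If $G(c_2)<0$, let $u_g\in(u_+,c_2)$ be the zero of $G$. On $(u_g,c_2)$ the function $H$ is decreasing or constant, hence positive. On $(u_+,u_g)$ it increases from $-\infty$ and has exactly one zero.

* If $G(c_2)>0$, the cut ends at a zero $u_g\in\Gamma_2$. For Solution 2, $h=-i|h|$ on the other bank, so $H$ increases there from $H(u_g)>0$. For Solution 1, the residue of $dx$ at $u_g$ is $1/P'(u_g)=du/dP$, whose real and imaginary parts are negative. Then $H\to+\infty$ at $u_g$, and $H$ is larger on the other bank by $-2\pi\operatorname{Im}(1/P'(u_g))>0$. For both solutions, $H$ has a positive limit in the end between $\Gamma_2$ and the positive real axis. It is therefore positive on $(u_-,\infty)$, where it decreases. On $(u_+,u_-)$ it increases from $-\infty$ to $+\infty$.

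Since $G(0)>0$, the second case applies to the left boundary after the reflection $u\to-\bar u$, $H\to-H$. Thus $H$ has exactly three boundary zeros, one in each of $(u_n,u_c)$, $(u_c,u_+)$ and $(u_+,u_-)$. One level curve leaves each of them.

By the maximum principle, no curve $H=0$ can close up or return to the middle end. The three curves from infinity therefore end at these three points, in order.

The central and right curves, with their mirror images, bound a domain containing $u_+$. In this domain $e^{2\kappa_+x}$ is single-valued and holomorphic, has one simple zero, and has modulus tending to $1$ at the boundary. It is thus a conformal map onto the unit disc. Its inverse gives the extension to $\operatorname{Re}x<0$ with period $iL_+$.

Deforming the central curve to the line $\operatorname{Re}u=c_1$ shows that its $x$-length is $\gamma>0$. The other boundary arc then has length $L_+-\gamma=\beta>0$. The central and left curves give the corresponding statements for $e^{-2\kappa_cx}$ and $\alpha$. ∎

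### Proof of Lemma 2

As $Q\to Q_e$, the length $L_+$ diverges while $L_c$ and $\gamma$ stay finite. A linear relation would therefore make $\alpha/L_c$ a positive constant. We rule this out by continuing analytically in $q=Q^2$ to negative values.

Close the contour for $\gamma$ to the left. For Solution 2, first replace the two left cuts by the finite arc joining their endpoints. After removing the residue at $u_c$, we obtain

$$
-i\alpha=\oint\frac{du}{h}, \tag{A.3}
$$

where the loop can be taken in $\operatorname{Re}u<0$ and surrounds $u_n$ and the conjugate pair of zeros of $G$ there.

The local maximum $P(c_1)$ is positive at $q=0$, because $\Lambda<1/9$. It decreases to $-\Lambda/3$ as $q\to-\infty$. It therefore vanishes at some $q_N<0$, where $u_c=u_+$ and $L_+,L_c\to\infty$.

The loop in Eq. (A.3) is not pinched for $q\ge q_N$. Indeed, $PG$ has no zeros on the imaginary axis, since $\operatorname{Im}P(iy)=2y^3$ and $P(0)G(0)\ne0$. At $q=0$, two real zeros enter the left half-plane from infinity, outside the loop. For $q<0$, the only critical point with $\operatorname{Re}u<0$ is a real maximum. Its value exceeds $P(c_1)\ge0$, because $P(-u)>P(u)$ for $u>0$. All zeros of $PG$ in the left half-plane thus remain simple, and $\alpha$ is analytic down to and including $q_N$.

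The difference $\beta-\alpha=L_+-L_c$ also stays bounded, being proportional to $\oint du/P$ around both $u_c$ and $u_+$. Hence $\alpha/L_c\to0$ and $K\to+\infty$ as $q\to q_N$. Both claims follow. ∎

## Appendix B: Derivation of the quantization condition

### The potential near the singularity

Near $x=i\gamma/2$, put $\xi=x-i\gamma/2$ and $r=iy$. Equation (3) gives

$$
i\xi=\frac{y^p}{pA}\Big(1+\frac{ip\,y}{2Q^2}+O(y^2)\Big).
$$

Let $\chi=(ipA\xi)^\mu$, taken positive on the central segment. Then $r=i\chi\,[1-i\chi/(2Q^2)+O(\chi^2)]$ is a convergent power series in $\chi$. It follows that

$$
V=\frac{1}{\xi^2}\Big[\mu(\mu-1)+\frac{i\mu(1-3\mu)}{2Q^2}\,\chi+O(\chi^2)\Big]. \tag{B.1}
$$

The centrifugal term contributes only $O(\chi^6)$ inside the bracket. The expansion at $-i\gamma/2$ follows by complex conjugation.

At a singular point $x_j$ approached from the left, set $z=-s(x-x_j)$. Keeping the first two terms of Eq. (B.1) gives the model equation

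$$
\psi_{zz}=\Big(1+\frac{\nu^2-\frac14}{z^2}+\varepsilon z^{\mu-2}\Big)\psi,\qquad \nu=\tfrac12-\mu . \tag{B.2}
$$

At $x_1=i\gamma/2$ and $x_2=iL_+-i\gamma/2$ the coefficients are

$$
\varepsilon_{1,2}=\pm i\,\frac{\mu(1-3\mu)(pA)^\mu}{2Q^2}\,e^{\mp i\pi\mu/2}\,s^{-\mu}. \tag{B.3}
$$

### The Stokes multiplier

By the Liouville–Green error bounds [22, Ch. 6], Eq. (B.2) has a solution $\psi_0$, analytic in $\varepsilon$, such that $\psi_0$ and $-\partial_z\psi_0$ both equal

$$
e^{-z}\big[1+O(|z|^{-1}+|\varepsilon||z|^{\mu-1})\big] \tag{B.4}
$$

on closed subsectors of $|\arg z|<3\pi/2$. The solutions $\psi_\pm(z;\varepsilon)=\psi_0(e^{\mp i\pi}z;e^{\pm i\pi\mu}\varepsilon)$ behave as $e^z$ for $|\arg z\mp\pi|<3\pi/2$. Define the multiplier $\sigma$ by

$$
\psi_+=\psi_--i\sigma(\varepsilon)\psi_0,\qquad\text{so that}\qquad W[\psi_-,\psi_+]=2i\sigma . \tag{B.5}
$$

At $\varepsilon=0$ we have $\psi_0=\sqrt{2z/\pi}\,K_\nu(z)$ and $\sigma(0)=2\cos\pi\nu=\sqrt\lambda$.

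Differentiating the Wronskian in $\varepsilon$ and using Eq. (B.2) gives $\sigma'(0)=-\mathcal I(\mu)$, where

$$
\mathcal I(\vartheta)=\frac1{2i}\int_{\infty e^{-i\pi}}^{\infty e^{i\pi}}z^{\vartheta-2}\,\psi_-\psi_+\big|_{\varepsilon=0}\,dz .
$$

The contour avoids the origin, and the boundary terms vanish by Eq. (B.4). The integral is analytic for $\operatorname{Re}\vartheta<1$. For $2\nu<\vartheta<1$ it can be collapsed onto the two rays. Using $K_\nu(e^{\pm2i\pi}y)=e^{\mp2i\pi\nu}K_\nu(y)\mp2i\pi\cos(\pi\nu)I_\nu(y)$, we find

$$
\mathcal I=\frac2\pi\sin\pi(\vartheta-2\nu)\int_0^\infty y^{\vartheta-1}K_\nu^2\,dy
-4\cos\pi\nu\,\cos\pi\vartheta\int_0^\infty y^{\vartheta-1}I_\nu K_\nu\,dy .
$$

The two integrals are standard [23, §6.576]. They equal, respectively,

$$
\frac{\sqrt\pi\,\Gamma(\frac\vartheta2)\Gamma(\frac\vartheta2+\nu)\Gamma(\frac\vartheta2-\nu)}{4\,\Gamma(\frac{1+\vartheta}2)}
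\qquad\text{and}\qquad
\frac{\Gamma(\frac\vartheta2)\Gamma(\frac\vartheta2+\nu)\Gamma(\frac{1-\vartheta}2)}{4\sqrt\pi\,\Gamma(1+\nu-\frac\vartheta2)} .
$$

The reflection formula then yields

$$
\mathcal I(\vartheta)=\frac{\pi^{3/2}\,\Gamma(\frac{1-\vartheta}2)}{\Gamma(1-\frac\vartheta2)\,\Gamma(1-\frac\vartheta2-\nu)\,\Gamma(1-\frac\vartheta2+\nu)}, \tag{B.6}
$$

which extends to all $\operatorname{Re}\vartheta<1$. As a check, the perturbation with $\vartheta=0$ merely shifts $\nu^2$, and Eq. (B.6) correctly gives $-\partial(2\cos\pi\nu)/\partial(\nu^2)=\pi\sin(\pi\nu)/\nu$.

Since $\mathcal I(\mu)=\sigma_*$, the multipliers at $x_1$ and $x_2$ are

$$
\sigma_{1,2}=\sqrt\lambda\,\exp\!\Big(\mp i\delta-\delta\tan\frac{\pi\mu}{2}\Big)+O(|s|^{-2\mu}), \tag{B.7}
$$

with $\delta$ as in Proposition 1.

### Transport over one period

Write $\Psi=y_1+y_2$ and $\Psi'=s(y_2-y_1)$. Equation (7) becomes

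$$
\begin{pmatrix}y_1\\y_2\end{pmatrix}'
=\left[s\begin{pmatrix}-1&0\\0&1\end{pmatrix}
+\frac{V}{2s}\begin{pmatrix}-1&-1\\1&1\end{pmatrix}\right]
\begin{pmatrix}y_1\\y_2\end{pmatrix}. \tag{B.8}
$$

The potential is integrable on the real axis. For $\operatorname{Re}s\ge0$, the Volterra equations show that $J_c$ and $J_+$ have data $(1,0)+O(|s|^{-1})$ and $(0,1)+O(|s|^{-1})$ at $x=0$. In particular, $a=1+O(|s|^{-1})$.

Continue $J_c$ from $0$ to $iL_+$ along the imaginary axis, passing $x_1$ and $x_2$ on left semicircles of radius $1/|s|$. This is allowed by Lemma 1. On this path $\int|V/s|\,|dx|=O(1)$. By Gronwall's inequality, the propagator of Eq. (B.8) across any part of height $\ell$ is $O(e^{\ell|\operatorname{Im}s|})$.

Split the path at $iL_+/2$. On the half containing $x_j$, replace $V$ by its two-term model $V_j$, which obeys the same bounds. By Eq. (B.1),

$$
\frac1{|s|}\int|V-V_j|\,|dx|
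=O\Big(\frac1{|s|}\int_{1/|s|}^{\infty}y^{2\mu-2}\,dy\Big)=O(|s|^{-2\mu}).
$$

Duhamel's formula shows that this replacement changes the full propagator by

$$
\mathcal E=O\big(|s|^{-2\mu}e^{L_+|\operatorname{Im}s|}\big).
$$

At the ends of each half, $|z|\asymp|s|$. At the lower end $\arg z\in[0,\pi]$, where the asymptotic forms of $\psi_+$ and $\psi_0$ hold. At the upper end $\arg z\in[-\pi,0]$, where those of $\psi_-$ and $\psi_0$ hold. Their relative errors are $O(|s|^{-1})$ by Eq. (B.4).

Up to errors absorbed in $\mathcal E$, passing $x_j$ therefore leaves $e^{sx}$ unchanged and sends $e^{-sx}$ to $e^{-sx}-i\sigma_je^{-2sx_j}e^{sx}$. For $\tilde J_c(x)=J_c(x+iL_+)$ we obtain

$$
W[J_c,\tilde J_c]=-2is\big(\sigma_1e^{is\beta}+\sigma_2e^{-is\beta}+\mathcal E\big). \tag{B.9}
$$

On the other hand, $J_+(x+iL_+,\pm s)=e^{\pm isL_+}J_+(x,\pm s)$ exactly, so Eq. (9) gives $W[J_c,\tilde J_c]=4is\,aN_+$. Combining this with Eqs. (B.7) and (B.9),

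$$
N_+=-\sqrt\lambda\,e^{-\delta\tan(\pi\mu/2)}\,[\cos(s\beta-\delta)+E_+]. \tag{B.10}
$$

### The cosmological side

Apply the same argument after $x\to-x$. The first singular point encountered is now the original point $-i\gamma/2$, approached from the right. Equation (B.1) gives the coefficients $-\varepsilon_{1,2}$ in place of $\varepsilon_{1,2}$. Thus $\delta$ changes sign, and

$$
N_c=-\sqrt\lambda\,e^{\delta\tan(\pi\mu/2)}\,[\cos(s\alpha+\delta)+E_c]. \tag{B.11}
$$

One further point needs attention on this side: $u$ may vanish at some $x_\infty$ with $\operatorname{Re}x_\infty\ge0$. Since $P'(0)=0$, we have $r=\xi^{-1}(k_0+k_2\xi^2+k_3\xi^3+\cdots)$ with $\xi=x-x_\infty$. Therefore $V=2/\xi^2+\text{const}+O(\xi^2)$.

The Frobenius series at such a point contain no logarithm, so all solutions are meromorphic there and the continuation is unaffected. If $x_\infty$ lies on the imaginary axis, we treat it as an additional model point with $\nu=3/2$ and $\varepsilon=0$. Its multiplier is $2\cos(3\pi/2)=0$, so Eq. (B.11) is unchanged.

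The quantity $\operatorname{Re}x_\infty=\operatorname{Re}\int_0^{i\infty}du/h$ is analytic in $Q$, so it vanishes either identically or on a discrete set. Away from $Q_d$ and from its isolated zeros, all the constants above are locally uniform in $Q$. Substituting Eqs. (B.10) and (B.11) into Eq. (10) proves Proposition 1. ∎
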